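# A short proof of global $W^{2,p}$ and $C^{2,\alpha}$ regularity for the $\sigma_2$ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lyu's global $W^{2,p}$ and $C^{2,\alpha}$ theorems for the $\sigma_2$ equation on strictly mean-convex $C^3$ domains with $C^3$ boundary values. Both follow from one pointwise boundary estimate. The $W^{2,p}$ bound comes from an envelope of paraboloids and an integration by parts. The Hessian bound comes from a three-point maximum principle. We solve no auxiliary equation and quote no interior estimate for $\sigma_2$.

## 1. Introduction

For a symmetric matrix $A$ with Frobenius norm $|A|$, put
$$\sigma_2(A)=\tfrac12\big((\operatorname{tr}A)^2-|A|^2\big),\qquad \Gamma=\{A:|A|<\operatorname{tr}A\}.$$
A continuous function is *$2$-convex* if every $C^2$ function touching it from above has Hessian in $\overline\Gamma$ at the contact point. Its Hessian measure $\mu_2[u]$ extends $\sigma_2(D^2u)\,dx$; see [TW1].

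**Theorem.** *Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $C^3$ domain whose boundary has positive mean curvature. Let $\varphi\in C^3(\partial\Omega)$ and $f\in C(\overline\Omega)$, with $0<\lambda\le f\le\Lambda$. Let $u\in C(\overline\Omega)$ be $2$-convex, with*
$$\mu_2[u]=f\,dx\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega .$$

**(a)** *For every $1<p<\infty$ we have $\|u\|_{W^{2,p}(\Omega)}\le C$, where $C$ depends only on $n,p,\lambda,\Lambda,\Omega,\varphi$ and the modulus of continuity of $f$.*

**(b)** *If $f\in C^\alpha(\overline\Omega)$ with $0<\alpha<1$, then $\|u\|_{C^{2,\alpha}(\overline\Omega)}\le C$, where $C$ depends only on $n,\alpha,\lambda,\|f\|_{C^\alpha},\Omega,\varphi$.*

### Previous work

For $n\ge3$ the theorem is due to Lyu [L1], who also showed that neither $C^3$ hypothesis can be weakened to $C^{2,1}$. For $n=2$ it is contained in work of Savin [Sav] and Trudinger–Wang [TW2]. Interior Hessian estimates in all dimensions were proved by Li–Wu [LW], by Chen–Zhou–Zhu [CZZ] for Hölder $f$, and by Hung–Liu–Trudinger [HLT] for Dini $f$. Interior $W^{2,p}$ estimates are in [L2].

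To my knowledge, [L1] contains the only previous proof for $n\ge3$. There, part (a) rests on a weighted energy identity and an auxiliary Dirichlet problem whose density depends on the gradient and Laplacian of the unknown. That problem needs its own a priori estimates and existence proof. Part (b) uses part (a), lemmas from [CZZ], a dyadic family of approximating problems, a third-derivative estimate at the boundary, and a resolvent argument. The extension to $\sigma_k$, $3\le k\le n-1$, in [L3] also uses an auxiliary problem and the resolvent.

### What is new

The contribution of this paper is the proof, which needs none of those constructions. It has three steps.

1. **A boundary estimate without differentiating the equation (§3).** Within distance $h$ of a boundary point, $u$ differs from its tangent plane by $O(h^2)$ if $f$ is Hölder. It differs by $O(h^2\log^4(1/h))$ if only $\lambda\le f\le\Lambda$. One argument gives both bounds.
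2. **An explicit comparison function (§4).** The infimum of all paraboloids of a given opening above $u$ replaces the auxiliary solution. This gives (a).
3. **A three-point maximum principle without localization (§5).** This gives (b), independently of (a).

Several ideas are borrowed. Lemma 2 is a shortened form of the barrier argument in [L1, Proposition 2.1], which has antecedents in [CNS, W]; it is proved here in full. Lemma 3 combines the Ishii–Lions method [IL] with the infinitesimal rigid motions of [CNS, ITW]. That envelopes preserve subsolutions is an idea of Alvarez–Lasry–Lions [ALL]. Level-set arguments for $W^{2,p}$ go back to Caffarelli [C], and we integrate the level-set inequality as in [L1, L2]. Three-point maximum principles were applied to the interior problem in [HLT], with a different test function.

### Results used without proof

Besides textbook facts on convex functions, Sobolev spaces, the maximal function and linear Schauder theory, we use three classical results.

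* **Existence** [CNS, Theorem 3]. If a bounded strictly mean-convex domain, the boundary values and $f>0$ are smooth, there is a solution $u\in C^\infty(\overline\Omega)$ with $D^2u\in\Gamma$. (The boundary of such a domain is automatically connected.)
* **Comparison** [TW1, Theorem 3.1]. If $u,v\in C(\overline\Omega)$ are $2$-convex, $\mu_2[u]\ge\mu_2[v]$, and $u\le v$ on $\partial\Omega$, then $u\le v$.
* **Uniformly elliptic equations** [Saf], [SS, Theorem 1.4]. Let $F$ be concave and uniformly elliptic, with $F(0)=0$. If $F(D^2u)=g\in C^\alpha(\overline\Omega)$ in a bounded $C^3$ domain and $u=\varphi\in C^3$ on its boundary, then
$$\|u\|_{C^{2,\beta}(\overline\Omega)}\le C(\|g\|_{C^\alpha}+\|\varphi\|_{C^3}).$$
Here $\beta>0$ and $C$ depend only on $n$, $\alpha$, the ellipticity constants, and the size and $C^3$ bounds of $\Omega$.

## 2. Preliminaries

### Algebra

The cone $\Gamma$ is open and convex, and $\overline\Gamma$ contains the nonnegative matrices. Write $A:B=\operatorname{tr}(AB)$, $N(A)=(\operatorname{tr}A)I-A$, and $G=\sqrt{\sigma_2}$ on $\overline\Gamma$. Then
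$$\sigma_2(A+B)=\sigma_2(A)+N(A):B+\sigma_2(B).\tag{1}$$
For nonzero $A,B\in\overline\Gamma$, the matrix $A/\operatorname{tr}A-B/\operatorname{tr}B$ is traceless, so its $\sigma_2$ is nonpositive. Hence
$$N(A):B\ \ge\ \sigma_2(A)\frac{\operatorname{tr}B}{\operatorname{tr}A}+\sigma_2(B)\frac{\operatorname{tr}A}{\operatorname{tr}B}\ \ge\ 2G(A)G(B).\tag{2}$$
It follows that
$$G(A+B)\ge G(A)+G(B),\qquad N(A)\ge\frac{\sigma_2(A)}{\operatorname{tr}A}\,I.\tag{3}$$
For the second inequality, take $B$ of rank one in (2).

### A defining function

Fix an extension $\Phi\in C^3_c(\mathbb R^n)$ of $\varphi$. There is a function $d\in C^3(\mathbb R^n)$, positive in $\Omega$, negative outside $\overline\Omega$ and constant near infinity, such that for some $\theta>0$
$$Dd\ne0\ \text{ on }\partial\Omega,\qquad -D^2d-3\theta I\in\Gamma\ \text{ on }\overline\Omega.\tag{4}$$

We recall the standard construction. Let $r$ be the distance to $\partial\Omega$ and put $\rho=-r+br^2$. On $\partial\Omega$, the eigenvalues of $D^2\rho$ are the principal curvatures and $2b$. By mean convexity, for large $b$ we have $D^2\rho\in\Gamma$ in a collar $\{-3a\le\rho\le0\}$. Let $\chi$ be smooth, convex and nondecreasing, with $\chi(t)=t$ for $t\ge-a$ and $\chi$ constant for $t\le-2a$. Extend $\chi(\rho)$ by that constant to the rest of $\Omega$. Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ outside the collar $\{\rho>-a/2\}$. Then $d=-\chi(\rho)-\varepsilon\zeta|x|^2$ satisfies (4) for small $\varepsilon$, and we extend it to $\mathbb R^n$.

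Below, $C,c>0$ depend only on $n,\lambda,\Lambda,\theta$, $\operatorname{diam}\Omega$, $\min_{\partial\Omega}|Dd|$, the $C^3$ norms of $d$ and $\Phi$, and the moduli of continuity of $D^3d$ and $D^3\Phi$. Where relevant they also depend on $p$, or on $\alpha$ and $[f]_{C^\alpha}$.

### Reduction to smooth solutions

It suffices to prove the estimates when $d,\Phi,f,u$ are smooth and $D^2u\in\Gamma$.

Indeed, mollify $\Phi$ and $d$, and subtract small constants from the mollifications of $d$. This gives smooth $\Phi_j\to\Phi$ and $d_j\to d$ in $C^3$, with $d_j<d$. The domains $\Omega_j=\{d_j>0\}\Subset\Omega$ eventually contain every compact subset of $\Omega$. For large $j$ they are smooth and strictly mean-convex, and all the quantities listed above are uniformly controlled.

Let $f_j$ be a mollification of $f$ at a scale smaller than $\operatorname{dist}(\Omega_j,\partial\Omega)$. Let $u_j$ be the smooth solution in $\Omega_j$ with data $f_j,\Phi_j$. We have $f_j/f\to1$ uniformly on $\Omega_j$, and $u_j-u\to0$ uniformly on $\partial\Omega_j$. Comparing $u_j$ with $(1\pm o(1))u\mp o(1)$ gives $\sup_{\Omega_j}|u_j-u|\to0$. So uniform $W^{2,p}$ or $C^{2,\alpha}$ bounds for $u_j$ on $\Omega_j$ pass to $u$ on $\Omega$.

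From now on everything is smooth, and $g=\sqrt f=G(D^2u)$. By (4), for large $C_0$ the function $\Phi-C_0d$ has Hessian in $\Gamma$ with $\sigma_2>\Lambda$, while $\Phi+C_0d$ is superharmonic. Hence
$$|u-\Phi|\le C_0d\quad\text{in }\overline\Omega.\tag{5}$$

## 3. The boundary estimate

In this section $0\le\alpha<1$ and
$$|g(x)-g(y)|\le C|x-y|^\alpha .$$
For $\alpha=0$ this is no additional assumption. Put
$$L(h)=1\ \text{ if }\alpha>0,\qquad L(h)=2+\log(1+1/h)\ \text{ if }\alpha=0.$$
Then $L$ is nonincreasing and $hL(h)^2$ is increasing. Write $\ell_{x_0}(x)=u(x_0)+Du(x_0)\cdot(x-x_0)$.

**Proposition 1.** *If $x_0\in\partial\Omega$, $x\in\overline\Omega$ and $|x-x_0|\le h$, then*
$$|u(x)-\ell_{x_0}(x)|\le Ch^2L(h)^4 .$$

Take $x_0=0$. After rotating, multiplying $d$ by a controlled constant and adjusting $\theta$, we may assume $Dd(0)=e_n$. Put $q=d+\theta|x|^2$. On $\overline\Omega$,
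$$q\ge\theta|x|^2,\qquad -D^2q-\theta I\in\Gamma.\tag{6}$$
In a fixed ball about $0$ we have $|Dq|\ge1/2$. There, let $\Pi$ be the orthogonal projection onto $(Dq)^\perp$.

### The tangential trace

**Lemma 2.** *There is an affine function $l_0$, with coefficients bounded by $C$, such that $\Phi_0=\Phi+l_0d$ satisfies*
$$D\Phi_0(0)=Du(0),\qquad \sum_{i<n}\partial_{ii}\Phi_0(0)\ge c .$$

*Proof.* Put $\mathcal Tv=\Pi:D^2v$. By (3),
$$\Pi:A\ge\sigma_2(A)/\operatorname{tr}A>0\qquad(A\in\Gamma).\tag{7}$$
In particular $\mathcal Td\le-\theta$ and $\mathcal Tq\le-\theta$ in $\overline\Omega$ near $0$.

Let $l=a_0+a\cdot x$. Since $\Pi Dd=-2\theta\Pi x$,
$$\mathcal T(ld)=l\,\mathcal Td-4\theta\,a\cdot\Pi x .$$
At $0$ this function has value $a_0\mathcal Td(0)$ and gradient
$$a_0D(\mathcal Td)(0)+\big(\mathcal Td(0)I-4\theta\Pi(0)\big)a .$$
The matrix in parentheses is at most $-\theta I$. So we can choose bounded $a_0$ and $a$ such that, for $\Psi=\Phi+ld$, both $\mathcal T\Psi$ and its gradient vanish at $0$. Since $D^3\Psi$ has a controlled modulus of continuity, for each $\varepsilon\in(0,1)$ there is a controlled $r=r(\varepsilon)$ with $|\mathcal T\Psi|\le\varepsilon|x|$ in $B_r$.

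In $\Omega\cap B_r$ consider
$$V=\Psi+bq^2-\frac{\varepsilon^2}{b}\,d .$$
By (5) and (6), we can choose $b=b(\varepsilon)\ge1$ so that $V\ge u$ on $\partial(\Omega\cap B_r)$. Note that $\mathcal T(q^2)=2q\,\mathcal Tq$. Thus, with $C$ independent of $\varepsilon$ and $b$,
$$\Delta V\le Cb,\qquad \mathcal TV\le\varepsilon|x|-2b\theta^2|x|^2+C\varepsilon^2/b\le C\varepsilon^2/b .$$
At an interior maximum of $u-V$ we would have $D^2V\ge D^2u$. Then (3) and (7) would give
$$\lambda\le\sigma_2(D^2V)\le\Delta V\cdot\mathcal TV\le C\varepsilon^2 .$$
Fix $\varepsilon$ so small that this is impossible. Then $u\le V$, with equality at $0$.

Since $u-\Psi$ vanishes on $\partial\Omega$, we have $D(u-\Psi)(0)=-\mu e_n$ for some $\mu$. The inequality $u\le V$ and (5) give $\varepsilon^2/b\le\mu\le C$. Take $\Phi_0=\Psi-\mu d$. Then $\mathcal T\Phi_0(0)=-\mu\,\mathcal Td(0)\ge\theta\varepsilon^2/b$. ∎

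Put $w=u-\Phi_0$, so that $|w|\le Cd$ and $Dw(0)=0$. It remains to prove $|w|\le Ch^2L(h)^4$ in $\overline\Omega\cap B_h$ for small $h$.

### Tangential differences

Let $H=D^2d(0)$. For $\xi\perp e_n$ define the vector field
$$T_\xi(x)=\xi+x_nH\xi-(x\cdot H\xi)e_n .$$
Its Jacobian is skew-symmetric, so its time-one flow $R_\xi$ is a rigid motion. Its time-$s$ flow is $R_{s\xi}$.

On bounded sets, $Dd=e_n+Hx+O(|x|^2)$ and $x_n=d+O(|x|^2)$. Therefore
$$T_\xi\cdot Dd=x_n(H\xi)_n+O(|\xi||x|^2)=O\big(|\xi|(|d|+|x|^2)\big).\tag{8}$$
By Gronwall's inequality, for $|\xi|\le1$ and $|x|\le\operatorname{diam}\Omega$,
$$|d(R_\xi x)-d(x)|\le C|\xi|\big(|d(x)|+|x|^2+|\xi|^2\big).\tag{9}$$

Put $\gamma=\alpha/3$, and fix a constant $t_*$ larger than $1$, $(\operatorname{diam}\Omega)^2$ and $\max_{\overline\Omega}q$. Define $\psi$ on $[0,t_*]$ by $\psi(0)=0$ and $\psi'(t)=1+\int_t^{t_*}\tau^{\gamma-1}d\tau$. Then
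$$\psi''(t)=-t^{\gamma-1},\qquad t\le t\psi'(t)\le\psi(t)\le CtL(t).\tag{10}$$

**Lemma 3.** *If $|\xi|\le1$ and $x,R_\xi x\in\overline\Omega$, then*
$$|w(R_\xi x)-w(x)|\le C\psi(|\xi|)\,\psi(q(x))+C|\xi|^3 .$$

The two concave factors give a gain in two different directions, and $\sigma_2$ detects the product of the gains.

*Proof.* Fix a unit vector $\xi\perp e_n$, and write $T=T_\xi$ and $R_s=R_{s\xi}$. By (6) and (8), $|T\cdot Dq|\le C\sqrt q$ in $\Omega$. The matrix
$$E=\tfrac\theta2I+q^{\gamma-1}Dq\otimes Dq$$
satisfies
$$\sigma_2(E)\ge cq^{\gamma-1},\qquad N(E)\ge cq^{\gamma-1}\,T\otimes T\qquad\text{in }\Omega.\tag{11}$$
Away from $0$ this is clear, because $q\ge c$. Near $0$ the first inequality follows from $|Dq|\ge1/2$. The second follows from
$$N(E)=\tfrac{(n-1)\theta}2I+q^{\gamma-1}|Dq|^2\,\Pi,\qquad T\otimes T\le C(\Pi+qI).$$

For either sign, consider
$$J(x,s)=\pm\big(w(R_sx)-w(x)\big)-K\psi(s)\psi(q(x))-C_1s^3$$
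on the compact set where $0\le s\le1$ and $x,R_sx\in\overline\Omega$. If $x$ or $R_sx$ lies on $\partial\Omega$, then $|w|\le Cd$ and (9) give
$$|w(R_sx)-w(x)|\le Cs\,(q(x)+s^2).$$
So we can fix $C_1\ge2\sup|w|$ such that, for all large $K$, we have $J\le0$ at these points and also when $s\in\{0,1\}$.

Suppose that $J$ has a positive maximum at $(x,s)$. Then $0<s<1$ and $x,R_sx\in\Omega$. We show that $K\le C$. Below, $q,T,E$ are evaluated at $x$.

*Varying $x$.* The matrix $Z=-D_x^2J(x,s)$ is nonnegative. Let $A,B$ be the matrices $D^2(u\circ R_s)(x)$ and $D^2u(x)$, in this order for the sign $+$ and in the opposite order for the sign $-$. Since $\Phi_0$ is bounded in $C^3$,
$$B-A=Z+K\psi(s)E+\Big[K\psi(s)\big(-\psi'(q)D^2q-\tfrac\theta2I\big)+O(s)\Big].$$
By (6) and (10), the bracket lies in $\Gamma$ when $K$ is large. Since $G$ is invariant under rotations, (3) gives
$$G\big(Z+K\psi(s)E\big)\le G(B)-G(A)\le Cs^{\alpha}.$$
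Square this and use (1) and (11):
$$K^2\psi(s)^2q^{\gamma-1}+K\psi(s)q^{\gamma-1}\,Z(T,T)\le Cs^{6\gamma}.\tag{12}$$
The first term shows that $q^{1-\gamma}\ge cK^2\psi(s)^2s^{-6\gamma}$. For large $K$ this implies $q\ge s^2$. Multiplying by $q^\gamma\ge s^{2\gamma}$ and using (10), we obtain
$$\sqrt q\ \ge\ cKs^{1-\gamma}\psi'(s)\ \ge\ s^{1-\gamma}.\tag{13}$$

*Moving the two points along their orbit.* The function
$$j(\sigma,\tau)=J(R_\sigma x,\tau-\sigma)$$
has a local maximum at $(0,s)$. Since $D_xJ(x,s)=0$, at this point
$$Z(T,T)=-(\partial_\sigma+\partial_\tau)^2j=-(\partial_\sigma-\partial_\tau)^2j-4j_{\sigma\tau}\ge-4j_{\sigma\tau}.$$
The terms $w(R_\tau x)$ and $w(R_\sigma x)$ do not contribute to $j_{\sigma\tau}$. Hence
$$\tfrac14Z(T,T)\ge Ks^{\gamma-1}\psi(q)+K\psi'(s)\psi'(q)\,T\cdot Dq-6C_1s .$$
By (13), $K\psi'(s)\le Cs^{\gamma-1}\sqrt q$ and $s\le s^{\gamma-1}q$. Also $|T\cdot Dq|\le C\sqrt q$ and $q\le q\psi'(q)\le\psi(q)$. So the last two terms have absolute value at most $Cs^{\gamma-1}\psi(q)$. For large $K$ we conclude that
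$$Z(T,T)\ge Ks^{\gamma-1}q .$$
The second term of (12) is therefore at least $K^2s^\gamma q^\gamma\ge K^2s^{3\gamma}$. This gives $K\le C$.

Thus $J\le0$ for a controlled value of $K$, which proves the lemma. ∎

### Proof of Proposition 1

The map $X(\xi,t)=R_\xi(te_n)$ satisfies $X(0)=0$ and $DX(0)=I$. So it is a diffeomorphism on a ball of controlled radius, where $\frac12|(\xi,t)|\le|X(\xi,t)|\le2|(\xi,t)|$. By Lemma 3 and (10), if $|\xi|$ and $h$ are small, $0\le t\le h$ and $X(\xi,t)\in\overline\Omega$, then
$$|w(X(\xi,t))-w(te_n)|\le ChL(h)^2(|\xi|+h)+C|\xi|^3.\tag{14}$$
We first show that, for small $h>0$,
$$|w(he_n)|\le Ch^2L(h)^4.\tag{15}$$

Consider the barrier
$$W=hd+bd^2-\eta|x|^2,\qquad D^2W=2b\,e_n\otimes e_n-2\eta I+O(h+b|x|).$$
By (1), $\sigma_2(A+2b\,e_n\otimes e_n)=\sigma_2(A)+2b\sum_{i<n}A_{ii}$. Using Lemma 2, fix $\eta$ small and then $b$ large so that, whenever $h$ and $|x|$ are small,
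$$D^2(\Phi_0+W)\in\Gamma,\qquad \sigma_2(D^2(\Phi_0+W))>\Lambda,\qquad \Delta(\Phi_0-W)<0 .$$
Then neither $W-w$ nor $W+w$ has a local maximum in $\Omega$ near $0$.

Let
$$U=\Omega\cap X\big(\{|\xi|<h^{2/5},\ |t|<h\}\big).$$
For small $h$, (9) gives $|d(X(\xi,t))-t|\le h/2$ on the closed cylinder. So the bottom $t=-h$ misses $\overline\Omega$, and on $\overline U$ we have
$$|w|\le Ch,\qquad W\le Ch^2-\tfrac\eta4|\xi|^2 .$$
Choose the sign with $\pm w(he_n)=|w(he_n)|$. The boundary of $U$ has three parts.

* On $\partial\Omega$ we have $W\le0=w$.
* On the side $|\xi|=h^{2/5}$ we have $W\le Ch^2-\frac\eta4h^{4/5}\le-|w|$.
* On the top $t=h$, (14) and Young's inequality give $\pm w\ge|w(he_n)|-Ch^2L(h)^4-\frac\eta4|\xi|^2$.

If (15) failed with a sufficiently large constant, we would have $W\le\pm w$ on $\partial U$, and hence in $U$. The points $te_n$ with $0<t<h$ lie in $U$. Differentiating at $t=0$ would give $h\le\pm\partial_nw(0)=0$, which is false. This proves (15).

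Finally, let $x=X(\xi,t)\in\overline\Omega$ with $|\xi|,|t|\le h$. If $t\ge0$, then (14) and (15) give $|w(x)|\le Ch^2L(h)^4$. If $t<0$, then (9) gives $d(x)\le Ch^2$, and so $|w(x)|\le Ch^2$. This proves the proposition for small $h$. For the remaining $h$ it follows from (5). ∎

## 4. Proof of part (a)

It suffices to treat $p>n+1$. Let $P$ be large and put $\varepsilon=P^{-p-3}$. We apply Proposition 1 with $\alpha=0$. Since $L(\varepsilon)\le C\log P$, it gives
$$|u(x)-\ell_{x_0}(x)|<P\max\{|x-x_0|,\varepsilon\}^2\qquad(x_0\in\partial\Omega,\ x\in\overline\Omega).\tag{16}$$

### The envelope

Call $Q$ a *paraboloid* if $Q-P|x|^2$ is affine. Define
$$v=\inf\{Q:\ Q\text{ is a paraboloid and }Q\ge u\text{ on }\overline\Omega\}.$$
Then $v-P|x|^2$ is the concave envelope of $u-P|x|^2$. By the supporting hyperplane and Carathéodory theorems, for each $z\in\Omega$ there are a paraboloid $Q\ge u$, finitely many points $x_i\in\overline\Omega$ and weights $t_i>0$ such that
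$$Q(z)=v(z),\qquad Q(x_i)=u(x_i),\qquad \sum t_i=1,\qquad \sum t_ix_i=z .$$
If $v(z)=u(z)$, we take the single point $x_1=z$. Write $\Omega^\varepsilon=\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)>\varepsilon\}$.

**Lemma 4.** *If $z\in\Omega^\varepsilon$, then $x_i\in\Omega$ and $|x_i-z|\le CP^{-1/2}$ for all $i$.*

*Proof.* We may assume $v(z)>u(z)$, so the $x_i$ are not all equal. Put $F=Q-\Phi-C_0d$. For large $P$ we have $D^2F\ge PI$ on $\mathbb R^n$. By (5),
$$F(x_i)\le0,\qquad F\ge0\ \text{ on }\partial\Omega,\qquad F\ge-C\ \text{ on }\overline\Omega .$$
Strict convexity gives $F(z)<0$. The convex set $D=\{F<0\}$ thus contains $z$ and misses $\partial\Omega$, so $D\subset\Omega$. Its closure contains every $x_i$. Since $-C\le F\le0$ on $\overline D$ and $D^2F\ge PI$, its diameter is at most $CP^{-1/2}$.

Suppose that one of the points, say $x_1$, lies on $\partial\Omega$. On the segment $[x_1,x_i]\subset\overline\Omega$, the function $Q-u$ is nonnegative and vanishes at $x_1$. Hence $D(Q-u)(x_1)\cdot(x_i-x_1)\ge0$, and so
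$$u(x_i)=Q(x_i)\ge\ell_{x_1}(x_i)+P|x_i-x_1|^2 .$$
By (16), $|x_i-x_1|<\varepsilon$ for every $i$. Then $|z-x_1|<\varepsilon$, a contradiction. ∎

Let $z\in\Omega^\varepsilon$. By Lemma 4 we can translate all the $x_i$ by a small vector $y$. The concavity of $v-P|x|^2$ and $v\ge u$ give
$$v(z+y)-v(z)\ge\sum t_i\big(u(x_i+y)-u(x_i)\big).$$
So at every point of $\Omega^\varepsilon$, the function $v$ is touched from below by a smooth function with Hessian at least $-\|D^2u\|_\infty I$. Hence $v$ is locally semiconvex there. It is also semiconcave, so $v\in C^{1,1}_{\rm loc}(\Omega^\varepsilon)$. At almost every $z\in\Omega^\varepsilon$,
$$D^2v(z)\ge B:=\sum t_iD^2u(x_i)\in\Gamma .$$

Since $Q$ touches $u$ from above at the interior points $x_i$, we have $\operatorname{tr}B\le2nP$. By (3), $G(B)\ge\sum t_ig(x_i)$. Therefore
$$\sigma_2(B)\ge\lambda,\qquad G(B)\ge g(z)-\delta_P\mathbf 1_{\{v>u\}}(z),$$
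where
$$\delta_P=\sup\{|g(x)-g(y)|:|x-y|\le CP^{-1/2}\}$$
decreases to $0$ as $P\to\infty$.

Write $N=N(D^2u)$. Then $N>0$ and $N:D^2u=2f$. The two inequalities in (2) give
$$N:D^2(v-u)\ \ge\ N:B-2f\ \ge\ \max\Big\{\frac{\lambda\,\Delta u}{2nP}-2\Lambda,\ -C\delta_P\mathbf 1_{\{v>u\}}\Big\}.$$
With $K=2n(2\Lambda+1)/\lambda$, it follows that
$$\mathbf 1_{\{\Delta u>KP\}}\le N:D^2(v-u)+C\delta_P\mathbf 1_{\{v>u\}}\qquad\text{a.e. in }\Omega^\varepsilon.\tag{17}$$

### Integration by parts

Take $\chi\in C_c^\infty(\Omega^\varepsilon)$ with $0\le\chi\le1$, $\chi=1$ on $\Omega^{2\varepsilon}$ and $|D^2\chi|\le C\varepsilon^{-2}$. Put $\Sigma=\Omega^\varepsilon\setminus\Omega^{2\varepsilon}$. The matrix $N=(\Delta u)I-D^2u$ is divergence-free, and $|N|\le C\Delta u$. Hence
$$\int\chi\,N:D^2(v-u)=\int(v-u)\,N:D^2\chi\le C\varepsilon^{-2}\sup_\Sigma(v-u)\int_\Sigma\Delta u.\tag{18}$$

Let $z\in\Sigma$ and let $x_0$ be a nearest boundary point. By (16), the paraboloid $\ell_{x_0}+P|x-x_0|^2+P\varepsilon^2$ lies above $u$, and $|u-\ell_{x_0}|\le9P\varepsilon^2$ on $B_\varepsilon(z)$. So $(v-u)(z)\le CP\varepsilon^2$. Testing $\Delta(u-\ell_{x_0})\ge0$ against a cutoff in $B_\varepsilon(z)$ gives
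$$\int_{B_{\varepsilon/2}(z)}\Delta u\le CP\varepsilon^n .$$
At most $C\varepsilon^{1-n}$ such balls are needed to cover $\Sigma$. Thus the right side of (18) is at most $CP^2\varepsilon=CP^{-p-1}$.

Multiply (17) by $\chi$ and integrate. Since $|\Omega\setminus\Omega^{2\varepsilon}|\le C\varepsilon$, we obtain
$$|\{\Delta u>KP\}|\le C\delta_P\,|\{v>u\}|+CP^{-p-1},\tag{19}$$
where both sets are taken in $\Omega$.

### Conclusion

Extend $u$ to $\tilde u\in W^{2,p}(\mathbb R^n)$ with comparable norm, and let $\mathcal M$ be the Hardy–Littlewood maximal operator. Morrey's inequality, applied to $D\tilde u$ on balls centred at $z\in\Omega$, gives for all $x\in\overline\Omega$
$$u(x)\le u(z)+Du(z)\cdot(x-z)+\Theta(z)|x-z|^2,\qquad \Theta=C\big(\mathcal M|D^2\tilde u|^{n+1}\big)^{1/(n+1)} .$$
Hence $\{v>u\}\subset\{\Theta>P\}$. The maximal theorem, interpolation, (5) and $|D^2u|\le\Delta u$ give
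$$\|\Theta\|_{L^p}\le C\|u\|_{W^{2,p}(\Omega)}\le C\big(1+\|\Delta u\|_{L^p(\Omega)}\big).\tag{20}$$

Replace $\{v>u\}$ by $\{\Theta>P\}$ in (19), multiply by $P^{p-1}$ and integrate over $P>P_0$. For every large $P_0$ this yields
$$\|\Delta u\|_{L^p}^p\le CP_0^p+C\delta_{P_0}\big(1+\|\Delta u\|_{L^p}^p\big),$$
with $C$ independent of $P_0$. Choose $P_0$ so that $C\delta_{P_0}\le1/2$. This is the only place where the modulus of continuity of $f$ enters. We get a bound for $\|\Delta u\|_{L^p}$, and (20) proves (a). ∎

## 5. Proof of part (b)

Now $\alpha>0$, so Proposition 1 reads
$$|u(x)-\ell_{x_0}(x)|\le C|x-x_0|^2\qquad(x_0\in\partial\Omega,\ x\in\overline\Omega).\tag{21}$$
The function $\psi$ from (10) is
$$\psi(m)=\kappa m-\frac{m^{1+\gamma}}{\gamma(1+\gamma)},\qquad \gamma=\alpha/3,\quad \kappa=\psi'(0)\le C .$$

### The Hessian bound

Let $M>0$ be the maximum over $\overline\Omega$ of the largest eigenvalue of $D^2u$. Then $|D^2u|\le\Delta u\le nM$. We claim that $M\le C$. By (21), $|D^2u|\le C$ on $\partial\Omega$, so we may assume that $M$ is attained in $\Omega$.

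Consider all nondegenerate segments $[x,y]\subset\overline\Omega$ and points $z=(1-t)x+ty$ with $0<t<1$. Put
$$r=|x-y|,\qquad m=|x-z||y-z|=t(1-t)r^2,\qquad S=(1-t)u(x)+tu(y)-u(z).$$
Then $S\le Mm/2$. Let
$$K=\sup\frac{S}{\psi(m)} .$$
Short symmetric triples at a point and in a direction where $M$ is attained have $S=Mm/2+O(m^2)$. Since $\gamma<1$, this shows that
$$K>\frac M{2\kappa}.$$
On the other hand, $S/\psi(m)\le Mm/(2\psi(m))$, which tends to $M/(2\kappa)$ as $m\to0$. So the supremum is attained at a triple with $m>0$. Fix such a triple.

Since $cMm\le K\psi(m)=S\le C$, the claim follows from any bound $m\ge c$. We may therefore assume that $m$ is so small that $\psi(m)\ge\frac34\kappa m$. Then
$$S\ge\tfrac38Mm.\tag{22}$$

**Case 1: the segment $[x,y]$ meets $\partial\Omega$.** Let $S_\tau$ denote $S$ with $t$ replaced by $\tau$. By (21), $S_{1/2}\le Cr^2$. The function
$$k(\tau)=\tfrac M2\tau(1-\tau)r^2-S_\tau$$
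is concave on $[0,1]$ and vanishes at both ends. Hence
$$\tfrac M2m-S=k(t)\ge2t(1-t)\,k(\tfrac12)\ge\big(\tfrac M4-C\big)m .$$
Together with (22), this gives $M\le C$.

**Case 2: the segment lies in $\Omega$.** Translating the triple does not change $m$. So maximality gives
$$Z:=D^2u(z)-(1-t)D^2u(x)-tD^2u(y)\ge0 .$$

To bound $Z$ from below, identify the line through the triple isometrically with $\mathbb R$. On it put $F(s)=u(s)-K\psi'(m)s^2-l(s)$, where the affine function $l$ is chosen so that $F(x)=F(y)=0$. For a nearby triple $x',z',y'$ on the line, with parameters $t',m'$, maximality says that
$$
\begin{aligned}
(1-t')F(x')+t'F(y')-F(z')+F(z)&\le K\big(\psi(m')-\psi(m)-\psi'(m)(m'-m)\big)\\
&=-\tfrac K2\big(m^{\gamma-1}+o(1)\big)(m'-m)^2 .
\end{aligned}
$$
Moving only $x$, only $y$, or only $z$ gives, respectively,
$$(1-t)F''(x)\le-Km^{\gamma-1}|y-z|^2,\qquad tF''(y)\le-Km^{\gamma-1}|x-z|^2,\qquad F''(z)\ge0 .$$
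Since $Z\ge0$, it follows that
$$\operatorname{tr}Z\ge F''(z)-(1-t)F''(x)-tF''(y)\ge cMm^{\gamma-1}r^2 .$$

Let $N=N(D^2u(z))$. By (3), $N\ge\frac{\lambda}{nM}I$. Combining this with (2), we find
$$c\,m^{\gamma-1}r^2\le N:Z\le2g(z)\big(g(z)-(1-t)g(x)-tg(y)\big)\le Cr^\alpha .$$
As $m\le r^2$, we get $m^{\gamma-1}\le Cm^{\alpha/2-1}$. Since $\gamma<\alpha/2$, this means $m\ge c$. So $M\le C$ in both cases.

### Hölder continuity of the Hessian

The rest is standard. The Hessian of $u$ lies in a fixed compact set $\mathcal K\subset\Gamma$. By (2) and (3), the operator
$$B\mapsto\min_{A\in\mathcal K}\frac{N(A):B}{2G(A)}$$
is concave and uniformly elliptic, and it equals $G$ on $\mathcal K$. The uniformly elliptic theory gives $\|u\|_{C^{2,\beta}(\overline\Omega)}\le C$ for some controlled $\beta>0$.

To reach the exponent $\alpha$, fix $x_0\in\overline\Omega$ and put $A=D^2u(x_0)$. By (1),
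$$N(A):D^2u=f+\sigma_2(A)-\sigma_2(D^2u-A).$$
Let $\zeta$ be a cutoff equal to $1$ on $B_r(x_0)$ and supported in $B_{2r}(x_0)$. On its support in $\overline\Omega$ we have $|D^2u-A|\le Cr^\beta$. Since $\sigma_2$ is quadratic,
$$\|N(A):D^2(\zeta u)\|_{C^\alpha(\overline\Omega)}\le Cr^\beta[D^2u]_{C^\alpha(\overline\Omega)}+C_r ,$$
where only $C_r$ depends on $r$. The global linear Schauder estimate [GT, Theorem 6.6], applied to $\zeta u$, gives a bound of the same form for $[D^2u]_{C^\alpha(\overline\Omega\cap B_r(x_0))}$. Pairs of points at distance at least $r$ contribute at most $C_r$ to the global seminorm. Taking the supremum over $x_0$, we obtain
$$[D^2u]_{C^\alpha(\overline\Omega)}\le Cr^\beta[D^2u]_{C^\alpha(\overline\Omega)}+C_r .$$
Choosing $r$ with $Cr^\beta\le1/2$ proves (b). ∎
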